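\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sS}{\mathsf S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{PDE-constrained inverse problems at the $\sqrt n$ rate:\\
the sharp smoothness threshold and the efficient variance}
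\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study inference on the finite-dimensional parameter of a nonlinear partial differential equation of order $\tau$ in $d$ variables. The data are $n$ noisy values of a solution with Sobolev smoothness $\beta$, and neither a forward solver nor the boundary conditions are used. Atchade and Mukherjee obtained a $\sqrt n$-consistent and asymptotically normal estimator for $\beta>2\tau+d$, and asked whether this condition is sharp and whether their variance is efficient. We show that both answers are negative, and that the critical smoothness is $2\tau+(d-1)/4$. For $d\ge2$, integer $\beta$ and H\"older continuous derivatives of order $\tau$, locally uniform asymptotic normality is attainable for all smooth identifiable equations with nonvanishing principal part if and only if $\beta$ exceeds this value. For equations of principal type the result extends to real $\beta$, under a stronger H\"older bound. The estimator adds a second-order correction to a weak form of the equation, and computes it only on the directions that the linearized equation nearly annihilates. Its covariance never exceeds that of Atchade and Mukherjee, and equals the semiparametric bound under Gaussian noise and a density condition on the tangent space.
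\end{abstract}

\section{Introduction}
Many physical models are partial differential equations (PDEs) of known form whose constants must be learned from measurements of a single solution. The initial and boundary values of that solution are often unknown, and solving the equation may be expensive. As a concrete case, take the Hamilton--Jacobi equation
\[
\partial_tu_\star+(\partial_yu_\star)^2=\theta_\star,\qquad (t,y)\in(0,1)^2,
\]
observed through $Y_i=u_\star(X_i)+\epsilon_i$, $1\le i\le n$. Ripples in $u_\star$ that are too fine to be detected still contribute to the mean of $(\partial_yu_\star)^2$, and so they imitate a change in $\theta_\star$. Some smoothness is therefore needed to estimate $\theta_\star$ at the parametric rate.

Methods that avoid the forward solver first smooth the data and then fit the equation. For ordinary differential equations this gives $\sqrt n$-consistent estimators \cite{GK}, including estimators based on weighted weak forms \cite{BCA}, and a Newton step that uses a solver makes them efficient \cite{DG}. For PDEs the best-known method of this kind is the physics-informed neural network \cite{RPK}. Efficiency theory based on the forward map is developed in \cite{NP,CYY}. Thresholds for $\sqrt n$-estimability of a different, geometric nature arise for functionals of an unknown conductivity \cite{LCH}.

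The closest work is that of Atchade and Mukherjee \cite{AM}. For a general nonlinear equation of order $\tau$ on $(0,1)^d$, they remove the first-order bias of a neural-network plug-in estimator. They prove that the result is $\sqrt n$-consistent and asymptotically normal (CAN) when $u_\star\in W^{\beta,2}$ for an integer $\beta>2\tau+d$, and they remark that $\beta>2\tau+d/2$ would do for H\"older classes. They leave open the sharpness of these conditions and the efficiency of their variance. This paper takes up the resulting question: \textit{how smooth must the solution be for inference at the $\sqrt n$ rate, and what is the smallest variance that can then be reached?}

A natural guess comes from integral functionals of a function and its first $\tau$ derivatives. There the threshold is $2\tau+d/4$, and it is reached by quadratic bias corrections \cite{BR,BM,Lau}; see \cite{RLTV,NR,CK} for later forms of this idea. The guess is not quite right here. A solution of a PDE has only as many degrees of freedom as a function of $d-1$ variables, and the threshold turns out to be
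\[
\beta_c=2\tau+\frac{d-1}4 .
\]
That a known linear PDE can lower the effective dimension of a regression problem has been exploited in \cite{DBBB,Dou}. In our setting the operator depends on the unknown solution, and we rely on the paralinearization of Bony and Meyer \cite{Bony,Mey} and on a priori estimates of H\"ormander \cite{Hor}. Our contributions are as follows.
\begin{enumerate}
\item We construct an estimator, independent of $\beta$, that is $\sqrt n$-CAN for $\beta>2\tau+d/4$ with no structural condition on the equation (Theorem~\ref{thm:main}). It remains so at $\beta=2\tau+d/4$ if the principal part does not vanish, and for all $\beta>\beta_c$ if the equation is of principal type. These statements use a H\"older bound on the solution, specified in Assumptions~\ref{as:smooth} and~\ref{as:range}.
\item For all $\tau\ge1$ and $d\ge2$ we give an equation of principal type for which no estimator is locally uniformly $\sqrt n$-CAN when $\beta\le\beta_c$ (Theorem~\ref{thm:lower}). For integer $\beta$, the conditions $\beta>\beta_c$ and $\beta\ge2\tau+d/4$ coincide. The two results therefore match exactly on the smoothness scale of \cite{AM} (Corollary~\ref{cor:sharp}).
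\item We identify the optimal influence function and show that our estimator has it. Its covariance is at most that of \cite{AM}, and is smaller by a factor of almost four in the simplest example (Corollary~\ref{cor:eff} and Section~\ref{sec:ex}).
\end{enumerate}
Section~\ref{sec:method} describes the estimator, and Section~\ref{sec:theory} states the results. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} lists what remains open. The main theorem is proved in Section~\ref{sec:proof}. Supporting results and the lower bound are proved in the appendix.

\section{Methodology}\label{sec:method}
Let $\Omega=(0,1)^d$, let $\tau\ge1$, and write $Ju=(D^\alpha u)_{|\alpha|\le\tau}$. We observe $Y_i=u_\star(X_i)+\epsilon_i$, $1\le i\le n$, where
\begin{equation}\label{eq:pde}
F_{\theta_\star}[u_\star]=0\ \text{ in }\Omega,\qquad F_\theta[u](x):=F(x,Ju(x),\theta),
\end{equation}
for a known real function $F(x,z,\theta)$ and an unknown $\theta_\star\in\Theta\subset\R^q$. This includes the equations $K_0u+\Psi_\theta(x,K_1u)=0$ of \cite{AM}. As in that paper, the estimator makes no use of boundary conditions. Any pair $(\theta,u)$ with $F_\theta[u]=0$ is called a \emph{solution}.

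Evaluating derivatives of $F$ at $(x,Ju(x),\theta)$, put $a_\alpha=\partial_{z_\alpha}F$ and
\begin{gather*}
L_{\theta,u}=\sum_{|\alpha|\le\tau}a_\alpha D^\alpha,\qquad
P_{\theta,u}=\sum_{|\alpha|=\tau}a_\alpha D^\alpha,\qquad
L^\dagger_{\theta,u}\phi=\sum_{|\alpha|\le\tau}(-1)^{|\alpha|}D^\alpha(a_\alpha\phi),\\
b_{\theta,u}=\nabla_\theta F,\qquad
\cQ^\phi_{\theta,u}(v,w)=\int_\Omega\phi\,(Jv)^\top(\nabla_z^2F)\,Jw .
\end{gather*}
Vector-valued $\phi$ are treated componentwise. A subscript $\star$ means evaluation at $(\theta_\star,u_\star)$, and $p_\star(x,\xi)=\sum_{|\alpha|=\tau}a_{\star,\alpha}(x)\xi^\alpha$ is the principal symbol.

For a test function $\phi$, a pilot estimate $\hat u$ and $h=u_\star-\hat u$, Taylor's formula gives
\[
0\approx\int\phi F_{\theta_\star}[\hat u]+\int h\,L^\dagger_{\theta_\star,\hat u}\phi+\tfrac12\cQ^\phi_{\theta_\star,\hat u}(h,h).
\]
The linear term can be estimated without bias, as in \cite{AM}. The following count explains how we treat the quadratic term. Frequencies of size $K$ contribute about $K^{-2(\beta-\tau)}$ to it, so all $K\le n^{1/(4(\beta-\tau))}$ matter. Estimating this contribution on a space of dimension $N$ costs a variance $K^{4\tau}N/n^2$, so we can afford $N\ll nK^{-4\tau}$. Keeping all $K^d$ directions leads to $2\tau+d/4$. However, the high-frequency part of $u_\star$ is nearly annihilated by $P_\star$, and it therefore lies close to a space of dimension about $K^{d-1}$. Keeping only that space leads to $\beta_c$.

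\subsection{Debiased estimation of $\theta_\star$}
Split the sample into blocks $I_0,I_1,I_2$ of size $n'=\lfloor n/\log n\rfloor$ and a block $I_3$ of size $n''=n-3n'$. Put $r_0=2\tau+d+1$ and $\Omega_n=[1/\log n,1-1/\log n]^d$.

\medskip\noindent{\bf Stage I: pilot estimates.}
Let $\{\psi_\lambda\}$ be a boundary-adapted orthonormal wavelet basis of $L^2(\Omega)$ of regularity $r_0$ \cite{CDV}, and let $|\lambda|$ denote the level. Soft-threshold the empirical coefficients $\frac1{n'}\sum_{i\in I_0}Y_i\psi_\lambda(X_i)$ with $2^{d|\lambda|}\le n$ at $t_n=(\log n)^3/\sqrt n$, and call the resulting function $\hat u$. Let $\tilde\theta$ minimize $\|F_\theta[\hat u]\|_2$ over $\Theta$, and put $\hat P=P_{\tilde\theta,\hat u}$.

\medskip\noindent{\bf Stage II: undersmoothing along the equation.}
Identify $\Omega$ with the torus $\T^d$. Fix a smooth even function $\varsigma:\R^d\to[0,1]$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\Delta_{\le j}$ be the Fourier multiplier $\varsigma(2^{-j}\xi)$, and put $\Delta_0=\Delta_{\le0}$ and $\Delta_j=\Delta_{\le j}-\Delta_{\le j-1}$. The range of $\Delta_j$ lies in the space $\cV_j$ of real trigonometric polynomials with frequencies $2^{j-1}\le|\xi|\le2^{j+1}$ (or $|\xi|\le2$ if $j=0$). Set
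\begin{equation}\label{eq:Nj}
N_j=\big\lfloor n\,2^{-4\tau j}e^{-\sqrt{\log n}}\big\rfloor .
\end{equation}
Let $\Pi_j$ be the orthogonal projection of $\cV_j$ onto the span of the $\min(N_j,\dim\cV_j)$ lowest eigenvectors of the form $v\mapsto\|\hat Pv\|_{L^2(\Omega)}^2$.

Take a smooth $\chi_n$ that equals $1$ on $\Omega_n$, vanishes within distance $1/(2\log n)$ of $\partial\Omega$, and satisfies $|D^\alpha\chi_n|\le C_\alpha(\log n)^{|\alpha|}$. With $\delta_x$ the point mass at $x$, define
\begin{equation}\label{eq:utilde}
\tilde u_k=\sum_{j\ge0}\Pi_j\Delta_j\Big(\frac1{n'}\sum_{i\in I_k}Y_i\chi_n(X_i)\delta_{X_i}\Big),\qquad k=1,2 .
\end{equation}
Only the $O(\log n)$ levels with $2^{4\tau j}\le n$ contribute.

\medskip\noindent{\bf Stage III: the test function and the score.}
Fix $\varphi_1,\varphi_2,\ldots\in C_c^\infty(\Omega)$ whose span is dense in $C_c^\infty(\Omega)$ for the $C^\tau$ norm. Let $k_n\to\infty$ be the largest $k\le\log n$ such that $\varphi_1,\dots,\varphi_k$ are supported in $\Omega_n$ and have $C^{r_0}$ norms at most $\log n$. Among the functions $\phi=A(\varphi_1,\dots,\varphi_{k_n})^\top$ with $A\in\R^{q\times k_n}$, let $\hat\phi$ solve the quadratic program
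\begin{equation}\label{eq:QP}
\text{minimize }\ \|L^\dagger_{\tilde\theta,\hat u}\phi\|_2^2+\frac{|A|^2}{\log n}
\quad\text{subject to}\quad\int\phi\,b_{\tilde\theta,\hat u}^\top=I_q ,
\end{equation}
where $|A|$ is the Frobenius norm. Optimizing over a growing family of moment conditions is a classical route to efficiency \cite{Cham}. The debiased score is
\begin{equation}\label{eq:score}
\sS_n(\theta)=\int\hat\phi F_\theta[\hat u]+\frac1{n''}\sum_{i\in I_3}\{Y_i-\hat u(X_i)\}L^\dagger_{\theta,\hat u}\hat\phi(X_i)
+\frac12\cQ^{\hat\phi}_{\theta,\hat u}(\tilde u_1-\hat u,\tilde u_2-\hat u).
\end{equation}
Algorithm~\ref{alg} defines the estimator. Ties are broken measurably. If \eqref{eq:QP} is infeasible or an iterate leaves $\Theta$, we return $\tilde\theta$.

\begin{algorithm}[ht]
\caption{Second-order debiased estimation of $\theta_\star$}\label{alg}
\begin{algorithmic}[1]
\State Compute $\hat u$ and $\tilde\theta$ from $I_0$.
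\State Compute the projections $\Pi_j$, and then $\tilde u_1,\tilde u_2$ from $I_1,I_2$ by \eqref{eq:utilde}.
\State Compute $\hat\phi$ by \eqref{eq:QP}.
\State Starting at $\tilde\theta$, apply $\theta\mapsto\theta-\sS_n(\theta)$ a total of $\lceil\log n\rceil$ times. Return the result $\hat\theta$.
\end{algorithmic}
\end{algorithm}

\section{Theoretical results}\label{sec:theory}
We write $H^\beta=W^{\beta,2}(\Omega)$ and $C^r=C^r(\bar\Omega)$ for the Sobolev and H\"older spaces of real order, and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm. The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. \emph{The notation $A\lesssim B$ means that $A\le(\log n)^CB$ for all large $n$.}

\begin{assumption}[Data]\label{as:data}
The $X_i$ are independent and uniform on $\Omega$. The $\epsilon_i$ are independent of them, i.i.d., centered and sub-Gaussian, with variance $\sigma^2>0$.
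\end{assumption}

\begin{assumption}[Smoothness]\label{as:smooth}
The pair $(\theta_\star,u_\star)$ is a solution, and $u_\star\in H^\beta\cap C^{\tau+\gamma}$ for some $\beta,\gamma>0$. For all $z$ and all $(x,\theta)$ near $\bar\Omega\times\Theta$, the mixed derivatives of $F$ of order at most $2$ in $\theta$ and at most $\lceil\beta\rceil+1$ in $(x,z)$ exist and are continuous.
\end{assumption}

\begin{assumption}[Identifiability]\label{as:id}
The set $\Theta$ is compact and $\theta_\star$ is an interior point. We have $F_\theta[u_\star]\not\equiv0$ for $\theta\ne\theta_\star$, and the components of $b_\star$ are linearly independent.
\end{assumption}

\begin{assumption}[Range of $\beta$]\label{as:range}
One of the following holds.
\begin{enumerate}
\item[(a)] $\beta>2\tau+d/4$.
\item[(b)] $\beta=2\tau+d/4$, $F$ is $C^\infty$, and the principal part is \emph{nonvanishing}: $p_\star(x,\cdot)\not\equiv0$ for each $x\in\bar\Omega$.
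\item[(c)] $\beta>\beta_c$, $F$ is $C^\infty$, and the equation is of \emph{principal type}: $\nabla_\xi p_\star(x,\xi)\ne0$ for $x\in\bar\Omega$ and $\xi\ne0$. Moreover $\gamma\ge\gamma_0$, where $\gamma_0=1$ if $\tau\ge2$ and $\gamma_0=1+1/(d+1)$ if $\tau=1$.
\end{enumerate}
\end{assumption}

The hypotheses of the asymptotic normality theorem in \cite{AM} imply Assumptions~\ref{as:data}--\ref{as:id} and~\ref{as:range}(a), with our $\beta$ taken to be $2\tau+d$. We do not assume that a forward problem is well posed. The H\"older condition in Assumption~\ref{as:smooth} keeps the argument of $F$ bounded. It follows from Sobolev embedding when $\beta>\tau+d/2$, and hence for every $\beta>\beta_c$ when $d<4\tau$.

The condition in (b) says that the equation really has order $\tau$ at every point. It allows parabolic and dispersive equations. For integer $\beta$ it is needed only if $4$ divides $d$. Case (c) covers elliptic equations, strictly hyperbolic equations, and first-order equations with a nonvanishing characteristic field.

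We state the upper and lower bounds in one locally uniform sense.

\begin{definition}
A sequence of solutions $(\theta_n,u_n)$ is \emph{admissible} if $u_n$ is bounded in $H^\beta\cap C^{\tau+\gamma}$ and $|\theta_n-\theta_\star|+\|u_n-u_\star\|_2=O(n^{-c})$ for some $c>0$. Along such a sequence, the $n$th sample is generated with $u_n$ in place of $u_\star$.
\end{definition}
The constant sequence $(\theta_\star,u_\star)$ is admissible, and it gives the pointwise setting of \cite{AM}.

\subsection{A representation of the efficient influence function}
Let $\cH$ be the set of $h\in L^2(\Omega)$ for which there is a vector $\dot\theta(h)\in\R^q$ with
\[
\int h\,L_\star^\dagger\varphi+\dot\theta(h)^\top\!\int b_\star\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\]
These are the weak solutions of the linearized equation $L_\star h+b_\star^\top\dot\theta=0$. The vector $\dot\theta(h)$ is unique by Assumption~\ref{as:id}. The influence functions generated by test functions form the set
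\[
\cA=\text{the $L^2$ closure of }\Big\{-L_\star^\dagger\phi:\ \phi\in C_c^\infty(\Omega)^q,\ \int\phi\,b_\star^\top=I_q\Big\}.
\]

\begin{proposition}\label{prop:rep}
Let Assumptions~\ref{as:smooth} and~\ref{as:id} hold with $\beta\ge2\tau$. Then $\cH$ is closed, $\cA$ is nonempty, and all $G\in\cA$ have the same componentwise projection $G_\star$ onto $\cH$. This projection belongs to $\cA$. For $G\in\cA$ and $h\in\cH$,
\begin{equation}\label{eq:pyth}
\int Gh=\dot\theta(h),\qquad
\int GG^\top=\int G_\star G_\star^\top+\int(G-G_\star)(G-G_\star)^\top .
\end{equation}
\end{proposition}
The proof is in Section~\ref{app:eff}. We put $V_\star=\sigma^2\int G_\star G_\star^\top$.

\subsection{Asymptotic normality and efficiency}
\begin{theorem}\label{thm:main}
Under Assumptions~\ref{as:data}--\ref{as:range}, along every admissible sequence, the estimator of Algorithm~\ref{alg} satisfies
\[
\sqrt n(\hat\theta-\theta_n)=\frac1{\sqrt n}\sum_{i=1}^n\epsilon_iG_\star(X_i)+o_p(1)\ \Longrightarrow\ N(0,V_\star).
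\]
Moreover, $\hat\sigma^2\int(L^\dagger_{\tilde\theta,\hat u}\hat\phi)(L^\dagger_{\tilde\theta,\hat u}\hat\phi)^\top\to V_\star$ in probability, where $\hat\sigma^2=\frac1{n''}\sum_{i\in I_3}\{Y_i-\hat u(X_i)\}^2$.
\end{theorem}

The estimator of \cite{AM} depends on a weight $\omega$ that vanishes on $\partial\Omega$. In our notation its limiting covariance is
\[
V_\omega=\sigma^2\int G_\omega G_\omega^\top,\qquad
G_\omega=-\Big(\int\omega\,b_\star b_\star^\top\Big)^{-1}L_\star^\dagger(\omega b_\star).
\]

\begin{corollary}\label{cor:eff}
\begin{enumerate}
\item[(i)] Under the hypotheses of \cite{AM}, $V_\star\preceq V_\omega$. Equality holds if and only if the components of $L_\star^\dagger(\omega b_\star)$ lie in $\cH$.
\item[(ii)] Let Assumptions~\ref{as:data}--\ref{as:range} hold with Gaussian noise. Suppose that $\cH$ has a dense linear subspace each of whose elements $h$ is tangent to a curve of solutions. By this we mean a curve $(\theta_r,u_r)$ through $(\theta_\star,u_\star)$, bounded in $H^\beta\cap C^{\tau+\gamma}$, with derivative $(\dot\theta(h),h)$ at $r=0$ in $\R^q\times L^2$. Then $\hat\theta$ is regular along these curves, and the limit law of every regular estimator is a convolution of $N(0,V_\star)$ with another law. Thus $\hat\theta$ is semiparametrically efficient in the model of all solutions.
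\end{enumerate}
\end{corollary}

\begin{remark}[Neural-network pilots]
The proof uses $\hat u$ only through Lemma~\ref{lem:pilot}, and in cases (a) and (b) the rate $\rho_n$ there may be any negative power of $n$. Suppose that a pilot is bounded in $H^\beta$ and has $L^2$ error $\lesssim n^{-\beta/(2\beta+d)}$, which is the type of guarantee proved in \cite{AM} for Sobolev-penalized networks. If $\beta>(3\tau+d)/2$, then interpolation and the embedding $H^{\tau+d/6}\subset W^{\tau,3}$ give the bounds of that lemma. Such a pilot can then replace the wavelet pilot in cases (a) and (b).
\end{remark}

\subsection{Sharpness of the smoothness condition}
Let $d\ge2$, write $x=(t,y)\in(0,1)\times(0,1)^{d-1}$, and consider the equation
\begin{equation}\label{eq:hard}
\Box_\tau u+(\partial_{y_1}^\tau u)^2=\theta,\qquad
\Box_\tau=\partial_t^{\,\tau-2\lfloor\tau/2\rfloor}\prod_{l=1}^{\lfloor\tau/2\rfloor}\Big(\partial_t^2-l^2\sum_i\partial_{y_i}^2\Big),\qquad\Theta=[-1,1].
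\end{equation}
It is a Hamilton--Jacobi equation for $\tau=1$ and a nonlinear wave equation for $\tau=2$. At $(\theta_\star,u_\star)=(0,0)$, Assumptions~\ref{as:smooth} and~\ref{as:id} hold for all $\beta$ and $\gamma$. The linearization $\Box_\tau$ is strictly hyperbolic, and hence of principal type.

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{as:data} hold with Gaussian noise, and fix $M>0$ and $0<\beta'<\beta_c$. There is $R<\infty$ with the following property. If $\mathcal S_n$ is the set of solutions of \eqref{eq:hard} with
\[
u\in C^\infty(\bar\Omega),\qquad\|u\|_{H^{\beta_c}}\le R,\qquad\|u\|_{C^{\beta'}}\le1,\qquad|\theta|+\|u\|_2\le n^{-1/4},
\]
then, with the infimum taken over all estimators,
\[
\liminf_{n\to\infty}\ \inf_{T_n}\ \sup_{(\theta,u)\in\mathcal S_n}\PP_u\big(\sqrt n\,|T_n-\theta|\ge M\big)\ge\frac14 .
\]
\end{theorem}

Say that \emph{inference is possible} at $(F,\theta_\star,u_\star)$ if some estimator $T_n$ has the property that $\sqrt n(T_n-\theta_n)$ converges to one and the same normal law along all admissible sequences.

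\begin{corollary}\label{cor:sharp}
Let $d\ge2$, let the noise be Gaussian, and consider triples $(F,\theta_\star,u_\star)$ with $F\in C^\infty$ that satisfy Assumptions~\ref{as:data}--\ref{as:id}.
\begin{enumerate}
\item[(i)] Let $\beta$ be an integer and $0<\gamma\le1$. Inference is possible at every triple with nonvanishing principal part if and only if $\beta>2\tau+(d-1)/4$.
\item[(ii)] Let $\beta$ be real, $\gamma=\gamma_0$ and $(\tau,d)\ne(1,2)$. Inference is possible at every triple of principal type if and only if $\beta>2\tau+(d-1)/4$.
\end{enumerate}
In both cases, if $\beta<\beta_c$, then no estimator for \eqref{eq:hard} is even $\sqrt n$-consistent along all admissible sequences.
\end{corollary}

Both results are proved in Section~\ref{app:lower}. The necessity concerns the worst equation in each class, locally uniform inference, and procedures that are not given the boundary data. Particular equations, such as linear ones, may need less smoothness.

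\section{Examples}\label{sec:ex}
\noindent{\bf Smoothness requirements.} On the integer scale, the condition $\beta\ge2\tau+d+1$ of \cite{AM} becomes $\beta\ge2\tau+\lceil d/4\rceil$. For a second-order equation in three space variables and time, five derivatives replace nine, and four are not enough.

\medskip\noindent{\bf A linear trend.} For $u'=\theta$ on $(0,1)$, the space $\cH$ consists of the affine functions, $G_\star(x)=12x-6$ and $V_\star=12\sigma^2$. The weight suggested in \cite{AM}, at the smallest smoothness allowed there, is $\omega=\{x(1-x)\}^5$. It gives
\[
V_\omega=\sigma^2\frac{\int(\omega')^2}{(\int\omega)^2}=\frac{25\cdot2772^2}{4157010}\,\sigma^2\approx46.2\,\sigma^2 .
\]

\noindent{\bf Transport.} For $\partial_tu=\theta\,\partial_yu$, let $u_\star=g(y+\theta_\star t)$ be nonconstant with $g$ smooth. The elements of $\cH$ are the functions $\dot\theta\,t\,g'(y+\theta_\star t)+k(y+\theta_\star t)$. For smooth $k$, such a function is tangent to the curve $u_r=(g+rk)(y+(\theta_\star+r\dot\theta)t)$, so Corollary~\ref{cor:eff}(ii) applies. If $\bar t(t,y)$ is the midpoint time of the characteristic chord of $\Omega$ through $(t,y)$, then
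\[
V_\star=\sigma^2\Big(\int_\Omega(t-\bar t)^2\,g'(y+\theta_\star t)^2\Big)^{-1}.
\]

\noindent{\bf Known boundary data.} If $u(0)$ is known in the linear trend example, least squares has variance $3\sigma^2$. By Corollary~\ref{cor:eff}(ii), the gap to $12\sigma^2$ is the price of not knowing $u(0)$, and no amount of computation closes it for regular estimators. When the boundary data are known and the forward map is smooth, the classical one-step correction \cite[Section~5.7]{vdV} can be started at $\hat\theta$. It needs a single evaluation of the forward map and its Jacobian.

\section{Conclusion and future work}\label{sec:concl}
We have determined the integer smoothness needed for locally uniform $\sqrt n$-inference on the parameter of a PDE with nonvanishing principal part, and we have attained the optimal variance throughout that range. Several questions remain.

For non-integer $\beta$ with $\beta_c<\beta<2\tau+d/4$, we have no result outside case (c). This leaves out multiple characteristics and, when $(\tau,d)=(1,2)$, the H\"older classes of order between $9/4$ and $7/3$. We do not treat the endpoint $2\tau+d/4$ when the principal part vanishes somewhere. The density condition in Corollary~\ref{cor:eff}(ii) is verified here only in examples. Finally, we have not determined the minimax rate below $\beta_c$, and our tuning constants are chosen for the asymptotic theory, not for finite samples.

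\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Lowering $\beta$ and $\gamma$ if necessary, assume that $\beta\le2\tau+d$ and $\gamma\le3/2$. Fix an admissible sequence. By interpolation, $\|J(u_n-u_\star)\|_\infty=O(n^{-c})$. Write
\begin{gather*}
u=u_n,\qquad h=u-\hat u,\qquad s=\beta-\tau>\tau,\qquad\rho_n=n^{-\gamma/(2\tau+2\gamma+d)},\\
U=\chi_nu,\qquad e_j=(I-\Pi_j)\Delta_jU,\qquad e=\sum_je_j .
\end{gather*}
The following three lemmas are proved in Section~\ref{app:support}.

\begin{lemma}\label{lem:pilot}
There are events $\cE_n$, determined by the block $I_0$, with $\PP(\cE_n)\to1$, on which
\[
\|\hat u\|_{H^\beta}\le C,\qquad\|Jh\|_\infty+|\tilde\theta-\theta_n|\lesssim\rho_n,\qquad\|Jh\|_3^3\lesssim n^{-1/2-c}.
\]
\end{lemma}

\begin{lemma}\label{lem:test}
On $\cE_n$ and for large $n$, the program \eqref{eq:QP} is feasible and $\|\hat\phi\|_{C^{r_0}}\lesssim1$. For $\theta\in\{\theta_n,\tilde\theta\}$ we have $\|L^\dagger_{\theta,\hat u}\hat\phi+G_\star\|_2\to0$, uniformly on $\cE_n$.
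\end{lemma}

\begin{lemma}\label{lem:bias}
On $\cE_n$, we have $B_n:=\sum_j2^{j(2\tau-\beta)}\|e_j\|_2\lesssim n^{-1/2-c}$.
\end{lemma}

We condition on $I_0$ and work on $\cE_n$. All bounds below are uniform on this event.

\medskip\noindent{\bf Step 1: the linear term.}
Put $g=L^\dagger_{\theta_n,\hat u}\hat\phi$ and $\cQ=\cQ^{\hat\phi}_{\theta_n,\hat u}$. Expand $0=\int\hat\phi F_{\theta_n}[\hat u+h]$ to second order and integrate the linear term by parts. By Lemma~\ref{lem:pilot}, the cubic remainder is $o(n^{-1/2})$. Hence
\begin{equation}\label{eq:expand}
\sS_n(\theta_n)=\frac1{n''}\sum_{i\in I_3}\{\epsilon_i+h(X_i)\}g(X_i)-\int hg+\tfrac12R_n+o(n^{-1/2}),
\end{equation}
where $R_n=\cQ(\tilde u_1-\hat u,\tilde u_2-\hat u)-\cQ(h,h)$. We have $\|g+G_\star\|_2\to0$ and $\|hg\|_2\to0$. By Chebyshev's inequality, the first two terms of \eqref{eq:expand} sum to $-\frac1{n''}\sum_{i\in I_3}\epsilon_iG_\star(X_i)+o_p(n^{-1/2})$.

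\medskip\noindent{\bf Step 2: the quadratic term.}
We show that $R_n=o_p(n^{-1/2})$, one component at a time. The mean of $\tilde u_k$ is $U-e$. Write $\tilde u_k=U-e+W_k$ with $W_k=\sum_jW_{k,j}$, where $W_{k,j}$ is centered and takes values in the range of $\Pi_j$. Since $\E(Y_i^2\mid X_i)\le C$,
\begin{equation}\label{eq:cov}
\E\ip{W_{k,j}}v^2\le C\|v\|_2^2/n'\qquad\text{for all }v\in L^2 .
\end{equation}
Because $U=u$ on the support of $\hat\phi$,
\[
R_n=-2\cQ(h,e)+\cQ(e,e)+\cQ(h-e,W_1+W_2)+\cQ(W_1,W_2).
\]
We use two bounds on $\cQ$. The first is $|\cQ(v,w)|\lesssim\|v\|_{H^\tau}\|w\|_{H^\tau}$.

For the second, put $f=\hat\phi\,\nabla_z^2F(x,J\hat u,\theta_n)Jh$, which is supported in $\Omega_n$. Section~\ref{app:tools}(A) gives $\|f\|_{H^s}\lesssim1$, and Lemma~\ref{lem:pilot} gives $\|f\|_2\lesssim\rho_n$. As $s>\tau$, interpolation yields $\|f\|_{H^\tau}\lesssim n^{-c}$. Thus $f^\flat=\sum_\alpha(-1)^{|\alpha|}D^\alpha f_\alpha$ satisfies
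\[
\cQ(h,w)=\ip{f^\flat}w,\qquad\|f^\flat\|_{H^{\beta-2\tau}(\T^d)}\lesssim1,\qquad\|f^\flat\|_2\lesssim n^{-c}.
\]

Since $e_j\in\cV_j$ and $\|e_j\|_2\le\|\Delta_jU\|_2\lesssim2^{-j\beta}$, we obtain
\[
|\cQ(h,e)|\lesssim B_n,\qquad
|\cQ(e,e)|\lesssim\|e\|_{H^\tau}^2\le C\sum_j2^{2j\tau}\|e_j\|_2^2\lesssim B_n .
\]
Next, only levels with $2^{j\tau}\le n^{1/4}$ contribute to $W_k$. By \eqref{eq:cov} and Lemma~\ref{lem:bias},
\[
\E\,\cQ(h-e,W_{k,j})^2\lesssim n^{-1}\big(\|f^\flat\|_2^2+2^{2j\tau}\|e\|_{H^\tau}^2\big)\lesssim n^{-1-c}.
\]
Finally, restrict $\cQ$ to the ranges of $\Pi_j$ and $\Pi_{j'}$. The restriction has operator norm $\lesssim2^{(j+j')\tau}$ and rank at most $\min(N_j,N_{j'})$. By the independence of $W_1$ and $W_2$, together with \eqref{eq:cov} and \eqref{eq:Nj},
\[
\E\,\cQ(W_{1,j},W_{2,j'})^2\lesssim n^{-2}\,2^{2(j+j')\tau}\sqrt{N_jN_{j'}}\le n^{-1}e^{-\sqrt{\log n}} .
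\]
There are $O(\log n)$ levels, and $e^{\sqrt{\log n}}$ dominates every power of $\log n$. Hence $R_n=o_p(n^{-1/2})$, and
\begin{equation}\label{eq:S}
\sS_n(\theta_n)=-\frac1{n''}\sum_{i\in I_3}\epsilon_iG_\star(X_i)+o_p(n^{-1/2}).
\end{equation}

\noindent{\bf Step 3: the derivative of the score.}
We claim that $\nabla\sS_n(\theta)=I_q+o_p(1)$ uniformly on the ball $|\theta-\theta_n|\le\rho_n^{1/2}$. The first term of \eqref{eq:score} has derivative $\int\hat\phi\,b_{\theta,\hat u}^\top=I_q+O(n^{-c})$, by the constraint in \eqref{eq:QP}.

The derivative of the third term is $\lesssim\prod_{k=1}^2\|h-e+W_k\|_{H^\tau}$. This is $O_p(n^{-c})$, because
\[
\E\|W_{k,j}\|_{H^\tau}^2\lesssim n^{-1}2^{2j\tau}\min(N_j,2^{jd})\le n^{-2\tau/(4\tau+d)}.
\]

For the second term, the chain rule bounds the first two $\theta$-derivatives of $L^\dagger_{\theta,\hat u}\hat\phi$, uniformly in $\theta$, by $C\|\hat\phi\|_{C^\tau}$ times a finite sum of products $\prod_l|D^{\alpha_l}J\hat u|$ with $\sum_l|\alpha_l|\le\tau$. By Section~\ref{app:tools}(A), this envelope has $L^2$ norm $\lesssim1$. So the derivative of the second term at $\theta_n$ has mean $\lesssim\|h\|_2$ and variance $\lesssim1/n$. The supremum of its second derivative over the ball has expectation $\lesssim1$. The claim follows.

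\medskip\noindent{\bf Step 4: the iteration.}
Let $\theta^{(k)}$ be the iterates and $v_k=\theta^{(k)}-\theta_n$. While $\theta^{(k)}$ stays in the ball, Step 3 gives
\[
|v_{k+1}+\sS_n(\theta_n)|\le\zeta_n|v_k|,\qquad\text{with }\zeta_n=o_p(1)\text{ independent of }k .
\]
With probability tending to one, $\zeta_n\le1/3$. By induction, using \eqref{eq:S} and $|v_0|\lesssim\rho_n$, the iterates then stay in the ball and satisfy $|v_k|\le2|\sS_n(\theta_n)|+3^{-k}|v_0|$. After $\lceil\log n\rceil$ steps we get $\hat\theta-\theta_n=-\sS_n(\theta_n)+o_p(n^{-1/2})$.

The expansion now follows from \eqref{eq:S} and $n''/n\to1$, and the central limit theorem gives the limit law. Consistency of the covariance estimator follows from Lemma~\ref{lem:test} and $\|h\|_\infty\to0$. \qed

\appendix
\renewcommand{\thesection}{S.\arabic{section}}

\section{Some results on Sobolev spaces and differential operators}\label{app:tools}
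\noindent{\bf (A) Products and compositions} \cite{Tay,BCD}. For $s>0$, the space $H^s\cap L^\infty$ is an algebra. Let $Z$ range over a bounded set of vector-valued functions in this space. If $\sum_l|\alpha_l|\le s$, then $\prod_l|D^{\alpha_l}Z|$ is bounded in $L^2$, by the Gagliardo--Nirenberg inequality. If $f\in C^{\lceil s\rceil}$, then $f(x,Z(x))$ is bounded in $H^s$. For integer $s$ this is Moser's inequality. The general case follows by extending $Z$ to $\R^d$, comparing with $f(x,\Delta_{\le k}Z)$, and interpolating between $L^2$ and $H^{\lceil s\rceil}$.

\medskip\noindent{\bf (B) Paralinearization} \cite{Bony,Mey,Tay}. On $\R^d$, put $T_av=\sum_{k\ge3}(\Delta_{\le k-3}a)\Delta_kv$. Let $s>0$ and $0<\gamma'<1$, let $Z\in H^s\cap C^{\gamma'}$ be vector-valued, and let $f$ be smooth. Then
\[
f(Z)-f(0)-\sum_iT_{\partial_if(Z)}Z_i\in H^{s+\gamma'},
\]
with a norm controlled by the two norms of $Z$ and by finitely many derivatives of $f$ on a bounded set. We use the following consequence for large $j$:
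\begin{equation}\label{eq:para}
\Big\|\Delta_jf(Z)-\sum_i\partial_if(Z)\,\Delta_jZ_i\Big\|_{L^2(\R^d)}\le C2^{-j(s+\gamma')}.
\end{equation}
To see this, note that only the terms with $|k-j|\le3$ contribute to $\Delta_jT_av$. In the convolution integral defining $\Delta_j$ at $x$, replace $\Delta_{\le k-3}a(x')$ by $a(x)$. The difference is at most $C\|a\|_{C^{\gamma'}}(2^{-j}+|x-x'|)^{\gamma'}$, and Young's inequality gives \eqref{eq:para}.

\medskip\noindent{\bf (C) Constant coefficients} \cite[Chapter~II]{Hor}. Let $P_0=\sum_{|\alpha|=\tau}a_\alpha D^\alpha$ have constant coefficients, and let $Q$ be an open cube of side $\ell$. Then
\begin{equation}\label{eq:const}
\max_\alpha|a_\alpha|\,\|v\|_2\le C_{\tau,d}\,\ell^\tau\|P_0v\|_2,\qquad v\in C_c^\infty(Q).
\end{equation}

The next estimate is also due to H\"ormander \cite[Chapter~IV]{Hor}. We include a proof because we need the dependence on $\ell$ for Lipschitz coefficients.

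\begin{lemma}\label{lem:hor}
Let $P=\sum_{|\alpha|=\tau}a_\alpha D^\alpha$ have real Lipschitz coefficients, and suppose that its symbol satisfies $|\nabla_\xi p(x,\xi)|\ge c_1|\xi|^{\tau-1}$. There are $\ell_0$ and $C$, depending only on $\tau$, $d$, $c_1$ and the Lipschitz norms, such that
\[
\|\nabla^{\tau-1}v\|_2\le C\ell\|Pv\|_2
\]
for every cube $Q$ of side $\ell\le\ell_0$ and every real $v\in C_c^\infty(Q)$.
\end{lemma}
\begin{proof}
Center $Q$ at the origin and put $V=\|\nabla^{\tau-1}v\|_2$. For $|\alpha|=\tau$, $|\alpha'|=\tau-1$ and Lipschitz $g$,
\begin{equation}\label{eq:odd}
\Big|\int g\,D^\alpha v\,D^{\alpha'}v\Big|\le C\|\nabla g\|_\infty V^2 .
\end{equation}
Indeed, move derivatives alternately from one factor to the other by integration by parts. Each move changes the sign and leaves an error of at most $C\|\nabla g\|_\infty V^2$. After $2\tau-1$ moves the two factors are interchanged, so the integral equals its own negative up to these errors.

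Let $P_0$ be $P$ frozen at the origin, with symbol $p_0$. Let $P^{(k)}$ and $P^{(kk)}$ be the operators with symbols $\partial_{\xi_k}p$ and $\partial_{\xi_k}^2p$, and define $P_0^{(k)},P_0^{(kk)}$ likewise. Apply \eqref{eq:odd} to $g=x_k\{a_\alpha a_{\alpha''}-a_\alpha(0)a_{\alpha''}(0)\}$, whose gradient is $O(\ell)$ on $Q$. This gives
\[
|\ip{x_kP_0v}{P_0^{(k)}v}|\le|\ip{x_kPv}{P^{(k)}v}|+C\ell V^2\le C\ell\|Pv\|_2V+C\ell V^2 .
\]
By Plancherel's theorem and an integration by parts in $\xi_k$,
\[
\ip{x_kP_0v}{P_0^{(k)}v}=-\tfrac12\|P_0^{(k)}v\|_2^2-\tfrac12\ip{P_0v}{P_0^{(kk)}v}.
\]
The last term vanishes if $\tau=1$. Otherwise write $P_0=P+(P_0-P)$, integrate by parts once in the second summand, and use Poincar\'e's inequality $\|\nabla^{\tau-2}v\|_2\le C\ell V$. This bounds the last term by $C\ell\|Pv\|_2V+C\ell V^2$ as well. Summing over $k$, we obtain
\[
cV^2\le\sum_k\|P_0^{(k)}v\|_2^2\le C\ell\|Pv\|_2V+C\ell V^2 .
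\]
For small $\ell$ the final term is absorbed on the left.
\end{proof}

\section{Proofs of Proposition \ref{prop:rep} and Corollary \ref{cor:eff}}\label{app:eff}
\begin{proof}[Proof of Proposition~\ref{prop:rep}]
By (A), $a_{\star,\alpha}\in H^\tau$, so $L_\star^\dagger$ maps test functions into $L^2$. The set $\cA$ is nonempty because the components of $b_\star$ are linearly independent. Let $\mathcal N$ be the closure of $\{L_\star^\dagger\varphi:\int b_\star\varphi=0\}$. Then $\cA=G+\mathcal N^q$ for any $G\in\cA$.

A linear functional that vanishes on the common kernel of the $q$ functionals $\varphi\mapsto\int b_{\star,i}\varphi$ is a linear combination of them. Hence $\mathcal N^\perp=\cH$. This proves the statements about $G_\star$ and the second identity in \eqref{eq:pyth}. The first identity holds for $G=-L_\star^\dagger\phi$ by the definition of $\cH$, and it passes to the closure.
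\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eff}]
(i) Under the hypotheses of \cite{AM}, we have $a_{\star,\alpha}\in C^\tau$, and the components of $\omega b_\star$ lie in $H_0^\tau$. Approximating $\omega b_\star$ in $H^\tau$ by test functions and normalizing shows that $G_\omega\in\cA$. Now apply \eqref{eq:pyth}.

(ii) A curve with tangent $h$ is differentiable in quadratic mean, with score $\epsilon h(X)/\sigma^2$. By \eqref{eq:pyth},
\[
\E\big[\epsilon G_\star(X)\cdot\epsilon h(X)/\sigma^2\big]=\dot\theta(h).
\]
By the density assumption, the components of $\epsilon G_\star(X)$ lie in the closure of the space of scores. So $\epsilon G_\star(X)$ is the efficient influence function, and the convolution theorem \cite[Theorem~25.20]{vdV} applies. The sequences $(\theta_{r/\sqrt n},u_{r/\sqrt n})$ are admissible, so $\hat\theta$ is regular by Theorem~\ref{thm:main}.
\end{proof}

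\section{Supporting results for the proof of Theorem \ref{thm:main}}\label{app:support}
We keep the notation of Section~\ref{sec:proof} and write $K=2^j$.

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
We use the standard wavelet description of Sobolev and H\"older norms \cite[Chapter~4]{GN}, and the inequality
\[
\Big\|J\sum_{|\lambda|=j}v_\lambda\psi_\lambda\Big\|_p\le CK^{\tau+d/2-d/p}\|(v_\lambda)\|_{\ell^p}.
\]
Let $\cE_n$ be the event that every empirical coefficient used in Stage I is within $t_n$ of the true coefficient $u_\lambda$. These wavelets are bounded by $C\sqrt n$. Bernstein's inequality and a union bound therefore give $\PP(\cE_n^c)\le Cn\,e^{-c\log^2n}$.

On $\cE_n$, soft thresholding puts $\hat u_\lambda$ between $0$ and $u_\lambda$, and within $2t_n$ of $u_\lambda$. On the omitted levels, $|u_\lambda|\le Cn^{-1/2}$ because $u$ is bounded. Hence, for all $\lambda$,
\[
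|\hat u_\lambda|\le|u_\lambda|,\qquad|h_\lambda|\le\min(|u_\lambda|,2t_n).
\]
The bound on $\|\hat u\|_{H^\beta}$ follows. The level-$j$ part $h_j$ of $h$ satisfies
\begin{align*}
\|Jh_j\|_\infty&\lesssim\min\big(K^{\tau+d/2}n^{-1/2},\,K^{-\gamma}\big),\\
\|Jh_j\|_3^3&\lesssim K^{3\tau+d/2}\min\big(K^dn^{-3/2},\,n^{-1/2}K^{-2\beta}\big).
\end{align*}
Summing the first bound gives $\|Jh\|_\infty\lesssim\rho_n$. Since $2\beta>2\beta_c>3\tau+d/2$, the second bound decays geometrically on both sides of $K=n^{1/(2\beta+d)}$. Summing gives $\|Jh\|_3^3\lesssim n^{-1/2-(2\beta-3\tau-d/2)/(2\beta+d)}$.

For large $n$ we have $\|F_\theta[u]\|_2\ge c|\theta-\theta_n|$ on $\Theta$. Near $\theta_\star$ this follows from the linear independence of the components of $b_\star$. Away from $\theta_\star$ it follows from compactness and the uniform convergence of $Ju_n$. Therefore
\[
c|\tilde\theta-\theta_n|\le\|F_{\tilde\theta}[\hat u]\|_2+C\|Jh\|_\infty\le\|F_{\theta_n}[\hat u]\|_2+C\|Jh\|_\infty\le2C\|Jh\|_\infty .\qedhere
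\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $\theta\in\{\theta_n,\tilde\theta\}$. The coefficients of $L_{\theta,\hat u}-L_\star$ are bounded in $H^s$ by (A), and they are $O(n^{-c})$ in $L^\infty$. By interpolation they are $O(n^{-c})$ in $H^\tau$. Thus
\begin{equation}\label{eq:close}
\|(L^\dagger_{\theta,\hat u}-L_\star^\dagger)\varphi\|_2\le Cn^{-c}\|\varphi\|_{C^\tau},\qquad
\|b_{\tilde\theta,\hat u}-b_\star\|_\infty\le Cn^{-c}.
\end{equation}
Given $\eta>0$, choose $\phi^0$ with components in the span of finitely many $\varphi_k$, such that $\int\phi^0b_\star^\top=I_q$ and $\|L_\star^\dagger\phi^0\|_2\le\|G_\star\|_2+\eta$. By \eqref{eq:close}, the function $(\int\phi^0b_{\tilde\theta,\hat u}^\top)^{-1}\phi^0$ is feasible for large $n$. Its objective value is at most $(\|G_\star\|_2+\eta)^2+o(1)$.

The minimum in \eqref{eq:QP} is therefore at most $\|G_\star\|_2^2+o(1)$. In particular the minimizer has $|A|^2\le C\log n$, and so $\|\hat\phi\|_{C^{r_0}}\lesssim1$. By \eqref{eq:close} again, $\int\hat\phi\,b_\star^\top=I_q+o(1)$. The element $G=-L_\star^\dagger(\int\hat\phi\,b_\star^\top)^{-1}\hat\phi$ of $\cA$ then satisfies
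\[
\|G+L^\dagger_{\theta,\hat u}\hat\phi\|_2\to0,\qquad\|G\|_2^2\le\|G_\star\|_2^2+o(1).
\]
Taking the trace in \eqref{eq:pyth} gives $\|G-G_\star\|_2\to0$.
\end{proof}

The proof of Lemma~\ref{lem:bias} rests on two facts: $\hat P$ nearly annihilates $\Delta_jU$, and $\hat P$ has few small singular values on $\cV_j$. In the next two lemmas we work on $\cE_n$, in case (b) or (c) of Assumption~\ref{as:range}. We fix $\gamma'\in(0,1)$ with $\gamma'\le\gamma$, and we assume that $n^c\le K\le n$. Put $P=P_{\theta_n,u_n}$.

By Lemma~\ref{lem:pilot}, the coefficients of $\hat P-P$ are $\lesssim\rho_n$ uniformly. The coefficients of $P$ are bounded in $C^{\gamma'}$, and in $C^1$ in case (c). They converge uniformly to those of $P_\star$, so $P$ satisfies the nondegeneracy condition of (b) or (c) uniformly for large $n$.

\begin{lemma}\label{lem:resid}
We have $\|\hat P\Delta_jU\|_2\lesssim K^{-s}(K^{-\gamma'}+\rho_n)$.
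\end{lemma}
\begin{proof}
Since $\|\Delta_jU\|_{H^\tau}\lesssim K^{-s}$, it suffices to prove that $\|P\Delta_jU\|_2\lesssim K^{-s-\gamma'}$. Let $\bar u$ be an extension of $u$ to $\R^d$, supported in a fixed ball and bounded in $H^\beta\cap C^{\tau+\gamma'}$. Let $\chi_0\in C_c^\infty(\R^d)$ equal $1$ on $\bar\Omega$. Apply \eqref{eq:para} to $Z=(x\chi_0(x),J\bar u)$ and to a smooth extension $f$ of $F(\cdot,\cdot,\theta_n)$.

The function $f(Z)$ is bounded and vanishes on $\Omega$. The kernel of $\Delta_j$ decays rapidly at scale $1/K$, and the support of $\chi_n$ is at distance at least $1/(2\log n)$ from $\partial\Omega$. Hence $\chi_n\Delta_jf(Z)$ is smaller than any power of $1/K$. The same is true of $\Delta_j(x\chi_0)$. The terms with $|\alpha|<\tau$ are $O(K^{-s-1})$ in $L^2$. Thus
\[
\Big\|\sum_{|\alpha|=\tau}a_\alpha\,\chi_nD^\alpha\Delta_j\bar u\Big\|_2\lesssim K^{-s-\gamma'}.
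\]
Let $m_\alpha$ be the symbol of $D^\alpha\Delta_j$, with $|\alpha|=\tau$. It is supported where $|\xi|\asymp K$, and its gradient is $O(K^{\tau-1})$. Therefore
\[
|m_\alpha(\xi)-m_\alpha(\xi')|\,(1+|\xi'|)^{-\beta}\le CK^{-s-1}(1+|\xi-\xi'|)^{\beta+1}.
\]
Young's inequality in Fourier space and the bounds on the derivatives of $\chi_n$ give
\[
\|D^\alpha\Delta_j(\chi_n\bar u)-\chi_nD^\alpha\Delta_j\bar u\|_2\lesssim K^{-s-1}.
\]
Finally, the periodic function $\Delta_jU$ is the sum of the integer translates of $\Delta_j(\chi_n\bar u)$. On $\Omega$, the nonzero translates and their derivatives sum to less than any power of $1/K$, again by the decay of the kernel.
\end{proof}

\begin{lemma}\label{lem:count}
Let $1/\ell$ be an integer with $K\ell\ge n^c$. In case (b), assume that $(K\ell)^\tau(\ell^{\gamma'}+\rho_n)\le n^{-c}$, and put $\tau'=\tau$. In case (c), assume that $\ell+K\ell\rho_n\le n^{-c}$, and put $\tau'=1$. Then $\cV_j$ has a subspace of codimension $\lesssim K^{d-1}/\ell$ on which
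\[
\|v\|_2\le C(K\ell)^{\tau'}K^{-\tau}\|\hat Pv\|_2 .
\]
\end{lemma}
\begin{proof}
Partition $\Omega$ into cubes of side $\ell$, and let $\Gamma$ be the union of their boundaries. The $(1/K)$-neighborhood $\Gamma'$ of $\Gamma$ can be covered by $CK^{d-1}/\ell$ balls of radius $C/K$. Put $k=\lceil\log n\rceil$. Consider the $v\in\cV_j$ whose derivatives of order less than $k+\tau$ vanish at the centers of all these balls. They form a subspace of codimension $\lesssim K^{d-1}/\ell$.

Every $v\in\cV_j$ satisfies $\|D^\alpha v\|_\infty\le C(2K)^{|\alpha|}K^{d/2}\|v\|_2$ for all $\alpha$. For $v$ in the subspace, Taylor's formula gives
\[
\sup_{\Gamma'}|D^\alpha v|\le K^{\tau+d/2}\,\frac{C^k}{k!}\,\|v\|_2,\qquad|\alpha|\le\tau .
\]
Here $C^k/k!$ is smaller than any power of $1/n$. Take a smooth $\zeta$ that vanishes near $\Gamma$, equals $1$ outside $\Gamma'$, and satisfies $|D^\alpha\zeta|\le CK^{|\alpha|}$ for $|\alpha|\le\tau$. Then $\|v-\zeta v\|_{H^\tau}\le n^{-1}\|v\|_2$ for large $n$, and $\zeta v$ is a sum of test functions supported in the individual cubes.

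In case (b), apply \eqref{eq:const} on each cube, with the coefficients of $P$ frozen at its center, and sum the squares. Since $\|v\|_{H^\tau}\le CK^\tau\|v\|_2$, we get
\[
\|v\|_2\le C\ell^\tau\|\hat Pv\|_2+(\log n)^C(K\ell)^\tau(\ell^{\gamma'}+\rho_n)\|v\|_2+Cn^{-1}\|v\|_2 .
\]
In case (c), apply Lemma~\ref{lem:hor} on each cube. Since $\|\nabla^{\tau-1}v\|_2\ge cK^{\tau-1}\|v\|_2$, we get
\[
\|v\|_2\le C\ell K^{1-\tau}\|\hat Pv\|_2+(\log n)^CK\ell\rho_n\|v\|_2+Cn^{-1}\|v\|_2 .
\]
In both cases the last two terms are absorbed on the left.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Fix a small $\delta>0$. If $K^{4\tau+d}\le n^{1-\delta}$, then $N_j\ge\dim\cV_j$ for large $n$, and so $e_j=0$. For every level we have $K^{2\tau-\beta}\|e_j\|_2\lesssim K^{-2s}$. Hence the levels with $K^{4s}\ge n^{1+2\delta}$ contribute $\lesssim n^{-1/2-\delta}$ in total. In case (a) we have $4s>4\tau+d$, so for small $\delta$ there are no other levels and the proof is complete.

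We may therefore assume that $4s=4\tau+d-1+\mu$ with $0<\mu\le1$, and that $\delta\le\mu/(32s)$. It remains to treat the $O(\log n)$ levels with
\[
K^{4\tau+d}>n^{1-\delta},\qquad K^{4s}<n^{1+2\delta}.
\]
For these levels, $K^{4\tau+d-1}\le n^{1+2\delta-\mu/(4s)}\le n$. Put $1/\ell=\lfloor n^{1-2\delta}K^{-(4\tau+d-1)}\rfloor$. Then
\[
\ell\le2n^{-\mu/(8s)},\qquad K\ell\ge n^\delta,\qquad K^{d-1}/\ell\le n^{1-2\delta}K^{-4\tau}.
\]
By the last inequality, the codimension in Lemma~\ref{lem:count} is at most $N_j$ for large $n$.

Suppose that the hypotheses of that lemma hold; we check them below. By the min--max principle, every eigenvalue of the form $\|\hat Pv\|_2^2$ beyond the $N_j$ lowest is at least $cK^{2\tau}(K\ell)^{-2\tau'}$. Thus $\|e_j\|_2\le C(K\ell)^{\tau'}K^{-\tau}\|\hat P\Delta_jU\|_2$, and Lemma~\ref{lem:resid} gives
\begin{equation}\label{eq:level}
K^{2\tau-\beta}\|e_j\|_2\lesssim K^{-2s}(K\ell)^{\tau'}(K^{-\gamma'}+\rho_n).
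\end{equation}

\emph{Case (b).} Here $\mu=1$, $K\ell\le2n^{4\delta}$ and $K^{-2s}\le n^{-(1-\delta)/2}$. Take $\gamma'=\min(\gamma,1/2)$. Then $K^{-\gamma'}+\ell^{\gamma'}+\rho_n\le n^{-c_0}$, with $c_0>0$ independent of $\delta$. If $5\tau\delta<c_0$, then Lemma~\ref{lem:count} applies, and \eqref{eq:level} is $\lesssim n^{-1/2+5\tau\delta-c_0}$.

\emph{Case (c).} The condition $\gamma\ge\gamma_0$ gives $\rho_n\le n^{-1/(4\tau+d-1)}\le1/K$, so Lemma~\ref{lem:count} applies. Take $\gamma'=1-\mu/2$. Then \eqref{eq:level} is
\[
\lesssim K^{-2s+\mu/2}\ell\le2K^{2s-\mu/2}n^{-1+2\delta}\le2n^{-1/2+3\delta-\mu/(8s)}\le2n^{-1/2-\mu/(32s)} .
\]
In both cases, summing over the levels completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor:sharp}}\label{app:lower}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We compare the solution $(0,0)$ with a mixture of exact solutions, using the second-moment method \cite{IS}. Put
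\[
m=d-1,\qquad s=\beta_c-\tau=\tau+m/4,\qquad K=\lceil\Lambda n^{1/(4s)}\rceil,\qquad\theta_n=\nu^2=2M/\sqrt n .
\]
The constant $\Lambda$ is chosen in Step 4. Note that $\nu\asymp K^{-s}$ and $s\ge5/4$. Fix $0<\eta<\min(1/32,\beta_c-\beta')$.

\medskip\noindent{\bf Step 1: a formal solution.}
We work with functions that are periodic in $y\in\T^m$. At a spatial frequency $\xi\ne0$, the characteristic roots of $\Box_\tau$ are $i\lambda_l|\xi|$, where $\lambda_1,\dots,\lambda_\tau$ are distinct reals in $[-\tau,\tau]$. Let $\mathcal K=2\pi\{K+1,\dots,2K\}^m$. With independent standard normal $g_\xi,\tilde g_\xi$, put
\[
w_1(t,y)=\nu K^{-m/2}\sum_{\xi\in\mathcal K}\xi_1^{-\tau}\big\{g_\xi\cos(\xi\cdot y+\lambda_1|\xi|t)+\tilde g_\xi\sin(\xi\cdot y+\lambda_1|\xi|t)\big\}.
\]
Then $\Box_\tau w_1=0$, and $Z_1=\partial_{y_1}^\tau w_1$ is a stationary Gaussian field with variance $\nu^2$.

Let $\cD f$ be the solution of $\Box_\tau v=f$ with zero Cauchy data at $t=0$. In Fourier series,
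\[
\widehat{\cD f}(t,\xi)=\int_0^tE(t-t',\xi)\hat f(t',\xi)\,dt',\qquad
E(t,\xi)=\sum_l\frac{e^{i\lambda_l|\xi|t}}{\prod_{l'\ne l}i(\lambda_l-\lambda_{l'})|\xi|},
\]
with $E(t,0)=t^{\tau-1}/(\tau-1)!$. For complex $t$ with $|t|\le3$,
\begin{equation}\label{eq:E}
|E(t,\xi)|\le C(1+|\xi|)^{1-\tau}e^{\tau|\xi||\operatorname{Im}t|}.
\end{equation}
In particular $\cD$ is bounded on $L^2(\Omega)$. For $k\ge2$ define
\[
f_k=\sum_{a=1}^{k-1}Z_aZ_{k-a},\qquad w_k=-\cD f_k,\qquad Z_k=\partial_{y_1}^\tau w_k,
\]
and put $u=\theta_nt^\tau/\tau!+\sum_{k\ge1}w_k$. If the series converges in $C^\infty(\bar\Omega)$, then $(\theta_n,u)$ solves \eqref{eq:hard}.

Each $w_k$ is entire in $t$, has spatial frequencies $|\xi|\le C_0kK$ with $C_0=4\pi\sqrt m$, and is a polynomial of degree $k$ in the Gaussian variables. Its law is invariant under translations in $y$.

\medskip\noindent{\bf Step 2: convergence of the series.}
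Let $\mathcal T_i$ be the set of complex $t$ within distance $i/K$ of $[0,1]$, for $i=1,2$. For fixed $k$ and $p$, uniformly over $t\in\mathcal T_2$ and $y$,
\begin{equation}\label{eq:mom}
\|Z_k(t,y)\|_{L^p(\PP)}\le C_{k,p}K^{-1}(K\nu)^k,\qquad
\|w_k(t,y)\|_{L^p(\PP)}\le C_{k,p}K^{-2}(K\nu)^k\quad(k\ge2),
\end{equation}
and $\|w_1(t,y)\|_{L^p(\PP)}\le C_pK^{-\tau}\nu$. We prove this by induction on $k$. By translation invariance, the second moment at a point equals the expected squared $L^2(\T^m)$ norm. Plancherel's theorem and \eqref{eq:E} therefore bound the $L^2(\PP)$ norms of $w_k$ and $K^{-1}Z_k$ by $C_k\sup_{t\in\mathcal T_2}\|f_k(t,y)\|_{L^2(\PP)}$. H\"older's inequality and the induction hypothesis give the case $p=2$. All moments of a Gaussian polynomial of fixed degree are comparable \cite[Chapter~5]{Jan}, which gives every $p$.

Let $v$ be $w_k$ or $Z_k$. The mean value inequality in $t$ and Nikolskii's inequality in $y$ give
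\[
\sup_{\mathcal T_1\times\T^m}|v|^p\le C_{k,p}K^{m+2}\int_{\mathcal T_2}\int_{\T^m}|v|^p .
\]
Choose $k_0$ with $(2k_0-1)\eta>m/2$, and take $p$ large. By Markov's inequality, there is an event of probability tending to one on which, over $\mathcal T_1\times\T^m$ and for $k\le2k_0$,
\begin{equation}\label{eq:base}
|w_1|\le K^{\eta-\tau}\nu,\qquad K|Z_k|\le K^\eta(K\nu)^k,\qquad K^2|w_k|\le K^\eta(K\nu)^k\quad(k\ge2).
\end{equation}
The rest of this step is deterministic on that event.

Put $\varpi(t)=|t|+\tau C_0K|\operatorname{Im}t|$, which is bounded on $\mathcal T_1$ uniformly in $K$, and let
\[
[v]_{k,p}=\sup_{t\in\mathcal T_1}e^{-k\varpi(t)}\|v(t,\cdot)\|_{L^p(\T^m)}.
\]
Integrate along the segment from $0$ to $t$, using \eqref{eq:E} and $\int_0^1e^{-k(1-r)|t|}|t|\,dr\le1/k$. This yields, with $C$ independent of $k$,
\begin{equation}\label{eq:duh}
[w_k]_{k,2}+K^{-1}[Z_k]_{k,2}\le C[f_k]_{k,2}.
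\end{equation}
Put $\varrho=K^{1+2\eta}\nu$, which tends to zero. We claim that, for a small constant $c_2>0$ and large $n$,
\begin{equation}\label{eq:ind}
K[Z_k]_{k,\infty}\le c_2k^{-2}\varrho^k\quad(k\ge1),\qquad
K[Z_k]_{k,2}\le c_2^2(kK)^{-m/2}k^{-2}\varrho^k\quad(k\ge k_0).
\end{equation}
For $k\le2k_0$ this follows from \eqref{eq:base} and the choice of $k_0$. For $k>2k_0$, the induction hypothesis gives
\[
K^2[f_k]_{k,2}\le2K^2\sum_{a\le k/2}[Z_a]_{a,\infty}[Z_{k-a}]_{k-a,2}\le Cc_2^3(kK)^{-m/2}k^{-2}\varrho^k .
\]
For small $c_2$, \eqref{eq:duh} then gives the second bound in \eqref{eq:ind}. The first follows from Nikolskii's inequality $[v]_{k,\infty}\le C(kK)^{m/2}[v]_{k,2}$.

The same estimates show that $|w_k|\le K^{-2}(C\varrho)^k$ on $\mathcal T_1\times\T^m$ for all $k\ge2$. Cauchy's estimates in $t$ and Bernstein's inequality in $y$ now give, for every $r\ge0$,
\[
\|w_1\|_{C^r}\le C_rK^{r+\eta-\tau}\nu,\qquad\|w_k\|_{C^r}\le C_r(kK)^rK^{-2}(C\varrho)^k\quad(k\ge2).
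\]
So the series converges in $C^\infty(\bar\Omega)$. Using $2s=\beta_c+m/4$ and the choice of $\eta$, we obtain
\begin{equation}\label{eq:sizes}
\|w_1\|_{C^{\beta'}}\to0,\quad
\|u-w_1\|_{C^{\beta_c+1/8}}\to0,\quad
\|u\|_\infty\le CK^{\eta-\tau}\nu,\quad
\Big\|\sum_{k\ge3}w_k\Big\|_\infty=o(n^{-1/2}).
\end{equation}

\noindent{\bf Step 3: the prior.}
Since $\cD1=t^\tau/\tau!$ and $\theta_n=\nu^2$, the mean of $w_2$ cancels the trend $\theta_nt^\tau/\tau!$. Hence
\[
u=w_1+v,\qquad v=-\cD(Z_1^2-\nu^2)+\sum_{k\ge3}w_k .
\]
We have $\E\|w_1\|_{H^{\beta_c}}^2\le CK^{2s}\nu^2\le C$ and $\E\|\cD(Z_1^2-\nu^2)\|_2^2\le C/n$. Together with \eqref{eq:sizes}, this gives constants $R,B$ and, for large $n$, an event $\cE$ of probability at least $0.99$ on which \eqref{eq:sizes} holds, $(\theta_n,u)\in\mathcal S_n$ and $\|v\|_2\le Bn^{-1/2}$. The prior is the law of $u$ given $\cE$.

\medskip\noindent{\bf Step 4: the second moment.}
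Primes denote an independent copy. Let $\chi^2$ be the chi-square divergence of the resulting mixture from $\PP_0$. On $\cE$ we have $n\|u\|_\infty^4\to0$ uniformly. Therefore
\[
1+\chi^2=\frac{\E\big[1_{\cE\cap\cE'}\big(\int_\Omega e^{uu'/\sigma^2}\big)^n\big]}{\PP(\cE)^2}
\le\frac{1+o(1)}{0.99^2}\prod_{i=1}^4\big(\E e^{4\Xi_i/\sigma^2}\big)^{1/4},
\]
by H\"older's inequality, where
\[
\Xi_1=n\ip{w_1}{w_1'},\quad\Xi_2=n\ip{w_1}{v'}1_{\cE'},\quad\Xi_3=n\ip{v}{w_1'}1_{\cE},\quad\Xi_4=n\ip v{v'}1_{\cE\cap\cE'}.
\]

By orthogonality in $y$,
\[
\Xi_1=\tfrac12n\nu^2K^{-m}\sum_{\xi\in\mathcal K}\xi_1^{-2\tau}(g_\xi g_\xi'+\tilde g_\xi\tilde g_\xi').
\]
The squared coefficients sum to at most $2M^2nK^{-4s}\le2M^2\Lambda^{-4s}$. For independent standard normals $g,g'$ and $a^2\le1/2$, we have $\E e^{agg'}=(1-a^2)^{-1/2}\le e^{a^2}$. We can thus fix $\Lambda$, depending only on $M$, $\sigma$ and $s$, so that $\E e^{4\Xi_1/\sigma^2}\le1.01$.

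Given the primed variables, $\Xi_2$ is centered Gaussian with variance at most
\[
n^2\nu^2K^{-m-2\tau}\cdot B^2n^{-1}=O(K^{-m/2}).
\]
Hence $\E e^{4\Xi_2/\sigma^2}\to1$, and the same holds for $\Xi_3$.

Finally, $|\Xi_4|\le B^2$. If $\Sigma(x,x')$ is the covariance function of $Z_1$, then $Z_1^2$ has covariance function $2\Sigma^2$, and $\int_\Omega2\Sigma(x,x')^2dx'=\nu^4K^{-m}$. By Schur's test, on $\cE'$ the conditional second moment of $n\ip{\cD(Z_1^2-\nu^2)}{v'}$ is at most
\[
Cn^2\nu^4K^{-m}B^2n^{-1}=O(K^{-m}).
\]
With the last bound in \eqref{eq:sizes}, this shows that $\Xi_4\to0$ in probability. By bounded convergence, $\E e^{4\Xi_4/\sigma^2}\to1$.

Thus $\chi^2\le1$ for large $n$, and the total variation distance between the mixture and $\PP_0$ is at most $1/2$. The parameter is $0$ under $\PP_0$ and $2M/\sqrt n$ under the mixture. The two error probabilities of the test $\{T_n\ge M/\sqrt n\}$ sum to at least $1/2$, so one of them is at least $1/4$. This proves the theorem.
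\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Sufficiency follows from Theorem~\ref{thm:main}. For (i), note that an integer $\beta>\beta_c$ satisfies $\beta\ge2\tau+d/4$, so case (a) or (b) applies.

For necessity, let $\beta\le\beta_c$ and consider \eqref{eq:hard} at $(0,0)$. In both (i) and (ii) we have $\tau+\gamma<\beta_c$. Suppose that $\sqrt n(T_n-\theta_n)$ has the same limit law along all admissible sequences. Choose $M$ so that this law gives mass less than $1/8$ to $\{|x|\ge M\}$. Theorem~\ref{thm:lower} with $\beta'=\tau+\gamma$ provides $(\theta_n,u_n)\in\mathcal S_n$ with $\PP_{u_n}(\sqrt n|T_n-\theta_n|\ge M)\ge1/5$ for large $n$. This sequence is admissible, which is a contradiction.

If $\beta<\beta_c$, take $\max(\beta,\tau+\gamma)<\beta'<\beta_c$. The $C^{\beta'}$ bound in $\mathcal S_n$ then controls the $H^\beta\cap C^{\tau+\gamma}$ norm independently of $M$. Choose sample sizes $n_1<n_2<\cdots$ and, at size $n_M$, a solution as above for the level $M$. At all other sample sizes use $(0,0)$. This sequence is admissible, and $\sqrt n(T_n-\theta_n)$ is not tight along it.
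\end{proof}

\end{document}
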